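\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\spa}{span}

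\begin{document}

\title{Conforming heredity data over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev and Muth have introduced based quasi-hereditary superalgebras, together with a \emph{conforming} property under which their schurification procedure preserves quasi-heredity. Over a local ring, they showed that conformity survives a Morita reduction to an almost basic algebra. We prove that conformity can always be \emph{achieved} by a Morita equivalence, over any commutative ring. More generally, a split quasi-hereditary graded superalgebra is Morita equivalent to a conforming one, compatibly with standard modules, if and only if certain Euler classes lie in the span of the free modules. This is automatic over local rings and principal ideal domains. The basic algebra does not suffice in general. The same method shows that every cellular algebra over a Euclidean domain, with its cellular basis, is an idempotent truncation of a based quasi-hereditary algebra with a standard anti-involution. This can fail over a Dedekind domain.
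\end{abstract}

\maketitle

\section{Introduction}

Quasi-hereditary algebras were introduced over fields in \cite{CPS1}, and their split version over Noetherian rings in \cite{CPS2}, see also \cite{Ro}. Du and Rui \cite{DR} characterized the latter by means of bases when the ground ring $\kk$ is local. Kleshchev and Muth \cite{KM1} considered the more rigid notion of a \emph{heredity data} on a graded superalgebra $A$. They proved that a split quasi-hereditary $A$ has one if $\kk$ is local Noetherian and $A$ is semiperfect, for instance if $\kk$ is complete. Cruz \cite[Theorem 3.4.1]{Cr} later showed, for ungraded algebras, that semiperfectness is automatic here. Semi-infinite versions over a field are developed in \cite{BS}.

For superalgebras a heredity data alone is not enough for the intended application. The theorem of \cite{KM2} that the generalized Schur algebra $T^A_\fa(n,d)$ is quasi-hereditary assumes that the data is \emph{conforming}, which means that a certain part $\fa$ of $A_\ev$ is closed under multiplication. The Morita theorem \cite[Theorem 4.13]{KM1} starts from a conforming data over a local ring, and produces a Morita equivalent algebra with a conforming data for which $\fa$ is basic. To our knowledge, conformity has so far been either assumed or verified in particular families.

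The purpose of this paper is to remove the hypotheses on both $\kk$ and $A$. Our main result, Theorem~\ref{TMain}, holds over an arbitrary commutative ring. It says that a split quasi-hereditary graded superalgebra is Morita equivalent to one with a conforming heredity data, compatibly with ideals and standard modules, if and only if the Euler classes of its standard modules lie in the span of the classes of free $\kk$-modules. In particular, \emph{every based quasi-hereditary superalgebra is Morita equivalent to a conforming one}. So is every split quasi-hereditary superalgebra over a principal ideal domain or a local ring, and in the local case $\fa$ can be taken basic. Thus the schurification theorem applies to a member of each of these Morita classes, see Corollary~\ref{CSchur}.

The change of algebra is unavoidable. Local rings are the only rings over which all split quasi-hereditary structures come from heredity data (Corollary~\ref{CLocal}). Even over a field, there are Morita classes in which no basic algebra is conforming (Example~\ref{EBasic}). We therefore enlarge the algebra instead of truncating it. The tool is an algebraic analogue of Stinespring's dilation \cite{St}: an extension by a cell ideal splits after the ideal is enlarged by a matrix block.

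The same tool applies to a question in \cite[Remark 4.6]{KM1}: is every cellular basis the truncation of a heredity basis of an algebra with a standard anti-involution? (A related question on tilting objects is raised in \cite{BT}.) The answer is yes over Euclidean domains, including fields, discrete valuation rings and $\Z$, see Theorem~\ref{TCell}. It is no in general, see Example~\ref{EDed}. The question in \cite{KM1} also asks to match a prescribed even subalgebra; our positive result does not address that clause.

\section{Heredity data and cell ideals}

In what follows $\kk$ denotes a non-zero commutative unital ring, not necessarily Noetherian, and $\otimes=\otimes_\kk$.

\subsection{Algebras and modules}
All algebras and modules are graded by $\Z\times\Z/2$, and $V_\ev,V_\od$ are the even and odd parts of $V$. Algebras are unital, ideals and submodules are homogeneous, and idempotents have degree zero. Maps and bilinear forms preserve degrees, except that $\Hom$, $\End$, $\Ext$ and $V^*=\Hom_\kk(V,\kk)$ denote the graded modules comprising all degrees. No sign rule is used. We write $\add M$ for the category of summands of finite sums of shifts of $M$.

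A \emph{lattice} is a module which is finitely generated and projective over $\kk$. It is \emph{free} if it has a homogeneous $\kk$-basis. Let $K$ be the Grothendieck ring of $\kk$-lattices. The classes of free lattices span a subring
$$R=\Z[q,q^{-1},\pi]/(\pi^2-1)\subseteq K,$$
where $q$ and $\pi$ are the degree and parity shifts. We have $[V]\in R$ if and only if $V\oplus F$ is free for some free lattice $F$.

A \emph{Morita equivalence} from $A$ to $A'$ is a functor $\Hom_A(P,-)$, where $P$ is a finitely generated graded projective generator and $A'=\End_A(P)^\op$. It matches an ideal $J$ of $A$ with the ideal $\Hom_A(P,JP)$ of $A'$.

\subsection{Definition and gluing}
Let $I$ be a finite poset. A subset $\Om\subseteq I$ is \emph{upper} if $j\geq i\in\Om$ implies $j\in\Om$.

\begin{Definition}\label{DHer}
\cite[Definition 2.4]{KM1}
For each $i\in I$, let $X(i)$ and $Y(i)$ be finite sets of homogeneous elements of an algebra $A$, with a common \emph{initial element} $e_i$. Put $X=\bigsqcup_i X(i)$, $Y=\bigsqcup_i Y(i)$ and
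$$A(\Om)=\spa\{xy\mid i\in\Om,\ x\in X(i),\ y\in Y(i)\}.$$
Write $A^{>i}$ and $A^{\geq i}$ for $A(\{j\mid j>i\})$ and $A(\{j\mid j\geq i\})$. Then $I,X,Y$ is a \emph{heredity data}, and $A$ is \emph{based quasi-hereditary}, if:
\begin{enumerate}
\item[(a)] the products $xy$, for $i\in I$ and $(x,y)\in X(i)\times Y(i)$, form a basis of $A$;
\item[(b)] $AX(i)\subseteq\spa X(i)+A^{>i}$ and $Y(i)A\subseteq\spa Y(i)+A^{>i}$;
\item[(c)] for $x\in X(i)$, $y\in Y(i)$ and $j\in I$ we have $xe_i=x$, $e_iy=y$, $e_jx\in\{x,0\}$ and $ye_j\in\{y,0\}$; moreover $e_ix=0$ if $x\neq e_i$, and $ye_i=0$ if $y\neq e_i$.
\end{enumerate}
\end{Definition}

By \cite[Lemmas 2.5--2.8]{KM1}, the $e_i$ are orthogonal idempotents, $e_jX(i)=Y(i)e_j=0$ unless $j\leq i$, and for $\Om$ upper $A(\Om)$ is the ideal generated by $\{e_i\mid i\in\Om\}$. We put $e_*=1-\sum_ie_i$. The standard modules are $\De(i)=Ae_i/A^{>i}e_i$ and $\De^\op(i)=e_iA/e_iA^{>i}$; the images of $X(i)$ and $Y(i)$ are their bases. An anti-involution $\tau$ is \emph{standard} if $\tau(e_i)=e_i$ and $\tau(X(i))=Y(i)$ for all $i$.

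We call the data \emph{conforming}, or \emph{$\fa$-conforming}, if
$$\fa=\spa\{xy\mid i\in I,\ x\in X(i)_\ev,\ y\in Y(i)_\ev\}$$
is a subalgebra containing $1$. Then $I,X_\ev,Y_\ev$ is a heredity data for $\fa$, as \cite[Definition 4.9]{KM1} requires. Indeed, (b) for $\fa$ follows from (b) for $A$ by parity, since $\fa\cap A^{>i}$ is spanned by the basis elements it contains.

Whenever a maximal element $m\in I$ and an ideal $J$ are fixed, we write $\bar I=I\setminus\{m\}$, $\bar A=A/J$ and $\bar a=a+J$.

\begin{Lemma}\label{LGlue}
Let $m\in I$ be maximal, let $e_i$ $(i\in I)$ be orthogonal idempotents in an algebra $A$, and let $J=Ae_mA$. Suppose that:
\begin{enumerate}
\item[\rm(1)] $e_mAe_m\cong\kk$, and multiplication $Ae_m\otimes e_mA\to J$ is bijective;
\item[\rm(2)] $e_jAe_m$ and $e_mAe_j$ are free lattices for $j\in I\sqcup\{*\}$, and vanish for $j\in I$ with $j\not\leq m$;
\item[\rm(3)] $\bar A$ has a heredity data $\bar I,\bar X,\bar Y$ with initial elements $\bar e_i$.
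\end{enumerate}
Lift each element of $\bar X\cup\bar Y$ lying in $\bar e_j\bar A\bar e_k$, where $j,k\in\bar I\sqcup\{*\}$, to a homogeneous element of $e_jAe_k$, lifting $\bar e_i$ to $e_i$. Let $X(m)$ and $Y(m)$ be unions of homogeneous bases of the $e_jAe_m$ and of the $e_mAe_j$ respectively, using $\{e_m\}$ for $j=m$. The result is a heredity data on $A$.

Suppose also that $\fa\subseteq A_\ev$ is a subalgebra containing $1$ and all $e_i$, that $\fa\cap J=(Ae_m)_\ev(e_mA)_\ev$, and that the data on $\bar A$ is $\bar\fa$-conforming for the image $\bar\fa$ of $\fa$. If the even elements are lifted into $\fa$, then the data on $A$ is $\fa$-conforming.
\end{Lemma}

\begin{proof}
Axioms (a) and (c) hold by construction. Axiom (b) is clear for $i=m$, and it holds for $i<m$ because then $J\subseteq A^{>i}$. Let $i\not\leq m$, so that $Je_i=0$. For $x\in X(i)$ and $a\in A$ we have $ax\in\spa X(i)+A^{>i}+J$. Multiply on the right by $e_i$, and note that $A^{>i}e_i\subseteq A^{>i}$ by (c). This gives (b) for $X(i)$, and $Y(i)$ is treated symmetrically.

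For the last claim, the products $xy$ with $x,y$ even lie in $\fa$. Those with label $m$ form a basis of $\fa\cap J$, and the others lift a basis of $\bar\fa$.
\end{proof}

\subsection{Stabilization}\label{SSStab}
Adapting the terminology of \cite{KX}, by a \emph{cell ideal} of an algebra $C$ we mean an ideal $J$ with the following structure. As a bimodule $J=U\otimes W$, for a left $C$-lattice $U$ and a right $C$-lattice $W$, and there is a pairing $\langle\cdot,\cdot\rangle:W\otimes_CU\to\kk$ such that
$$(u\otimes w)u'=\langle w,u'\rangle u,\qquad w'(u\otimes w)=\langle w',u\rangle w.$$
For a $\kk$-lattice $V$, the \emph{stabilization} of $C$ by $V$ is the algebra
$$C[V]=\begin{pmatrix}C&U\otimes V^*\\ V\otimes W&V\otimes V^*\end{pmatrix},$$
with matrix multiplication using the pairings of $W$ with $U$ and of $V^*$ with $V$. Its right column consists of $\Hom_\kk(V,U)$ and $\End_\kk(V)$. It has the cell ideal $(U\oplus V)\otimes(W\oplus V^*)$, and the quotient by this ideal is again $C/J$.

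Under condition (1) of Lemma~\ref{LGlue}, $J$ is a cell ideal with $U=Ae_m$ and $W=e_mA$. In this case $A[V]=\End_A(A\oplus(U\otimes V^*))^\op$ is Morita equivalent to $A$. If $V=\bigoplus_{j<m}V_j$, we equip $A[V]$ with the idempotents $e'_j=e_j+\id_{V_j}$ for $j<m$, and $e'_j=e_j$ for all other $j$. This preserves conditions (1) and (3). The modules in (2) change only for $j<m$, where
\begin{equation}\label{EStab}
e_j'A[V]e_m=e_jAe_m\oplus V_j,\qquad e_mA[V]e_j'=e_mAe_j\oplus V_j^*.
\end{equation}

\subsection{Dilation and conformity}\label{SSDil}
Let $J=U\otimes W$ be a cell ideal of $C$, let $B$ be an algebra which is a free lattice, and let $\si:B\to C$ be a linear map such that
$$\om(a,b):=\si(ab)-\si(a)\si(b)\in J\qquad(a,b\in B).$$
Thus $\om$ is the curvature of $\si$ in the sense of \cite{CQ}. Following the idea of \cite{St}, we realize $\si$ as a corner of a multiplicative map.

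Put $\mathcal V=\Hom_\kk(B,U)$, so that $\mathcal V\otimes W=\Hom_\kk(B,J)$. For $b\in B$ define $\beta(b):\mathcal V\to U$, $\gamma(b)\in\mathcal V\otimes W$ and $\de(b):\mathcal V\to\mathcal V$ by
$$\beta(b)v=v(b),\qquad \gamma(b)(a)=\om(a,b),\qquad(\de(b)v)(a)=v(ab)-\si(a)v(b).$$
For homogeneous $b$, all three have the degree of $b$. Call a lattice $V\subseteq\mathcal V$ \emph{admissible} if $\gamma(b)\in V\otimes W$ and $\de(b)V\subseteq V$ for all $b$.

\begin{Lemma}\label{LDil}
If $V$ is admissible, then the linear map
$$\rho:B\to C[V],\qquad b\mapsto\begin{pmatrix}\si(b)&\beta(b)\\ \gamma(b)&\de(b)\end{pmatrix}$$
is multiplicative.
\end{Lemma}

\begin{proof}
We compute the four entries of $\rho(b)\rho(c)$. Let $v\in V$ and $a\in B$. In the first row,
\begin{align*}
\si(b)\si(c)+\beta(b)\gamma(c)&=\si(b)\si(c)+\om(b,c)=\si(bc),\\
(\si(b)\beta(c)+\beta(b)\de(c))v&=\si(b)v(c)+v(bc)-\si(b)v(c)=\beta(bc)v.
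\end{align*}
The lower left entry, evaluated at $a$, is
$$\om(a,b)\si(c)+\om(ab,c)-\si(a)\om(b,c)=\si(abc)-\si(a)\si(bc).$$
In other words,
\begin{equation}\label{EGamma}
\gamma(b)\si(c)+\de(b)\gamma(c)=\gamma(bc).
\end{equation}
Finally, the value of $(\gamma(b)\beta(c)+\de(b)\de(c))v$ at $a$ is
$$\om(a,b)v(c)+v(abc)-\si(ab)v(c)-\si(a)\big(v(bc)-\si(b)v(c)\big).$$
This equals $v(abc)-\si(a)v(bc)=(\de(bc)v)(a)$.
\end{proof}

\begin{Proposition}\label{PConf}
Let $A$ have a heredity data with $\sum_ie_i=1$, let $m\in I$ be maximal, and let $J=Ae_mA$. Suppose that the induced data on $\bar A$ is $\bar\fa$-conforming. Then there are odd free lattices $V_j$ $(j<m)$ such that, for $V=\bigoplus_jV_j$, some heredity data on $A[V]$ given by Lemma~\ref{LGlue} is conforming.
\end{Proposition}

\begin{proof}
Let $U=Ae_m$ and $W=e_mA$. Then $J'=U_\ev W_\ev$ is an ideal of $A_\ev$. It annihilates $U_\od$ and $W_\od$, since $e_mAe_m$ is even. So $C=A_\ev/J'$ has the cell ideal $U_\od\otimes W_\od$, with quotient $\bar A_\ev$. Take $B=\bar\fa$, and define $\si:B\to C$ on the heredity basis by $\si(\bar x\bar y)=xy+J'$.

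Let $S=\spa\{\bar e_i\mid i\in\bar I\}$, and let $\Om$ be the upper set $\{i\mid i\not\leq m\}$. By Definition~\ref{DHer}(c), $\si$ is a map of $S$-bimodules, and it sends $\bar e_i$ to $e_i+J'$. Moreover, $\si(B(\Om))$ lies in the image of $A(\Om)_\ev$, and $A(\Om)\cap J=0$. Hence $\si(B(\Om))U_\od=0$ and
\begin{equation}\label{EVan}
\om(a,b)=0\quad\text{if $a$ or $b$ lies in $S+B(\Om)$.}
\end{equation}
Let $V$ consist of the left $S$-linear maps $B\to U_\od$ which vanish on $S+B(\Om)$. The properties just listed show that $V$ is admissible. We have $V=\bigoplus_{j\in\bar I}V_j$, where
$$V_j=\{v\in V\mid v(a)=v(a\bar e_j)\text{ for all }a\in B\}.$$
Each heredity basis element of $\bar e_kB\bar e_j$ outside $S+B(\Om)$ contributes to $V_j$ one direct summand, an even shift of $e_kU_\od$. So $V_j$ is odd and free, and it is zero for $j\in\Om$. Lemma~\ref{LDil} gives a multiplicative map $\rho:B\to C[V]$ which lifts the inclusion $B\subseteq\bar A_\ev$.

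Since $V$ is odd, $J'$ is an ideal of $A[V]_\ev$, with quotient $C[V]$. We have $\beta(\bar e_j)=0$ on $V$, $\gamma(\bar e_j)=0$, and $\de(\bar e_j)$ is the projection onto $V_j$. Thus $\rho(\bar e_j)=e_j'+J'$. Let $\fa\subseteq A[V]_\ev$ be the preimage of $\rho(B)$. It is a subalgebra containing $e_m\in J'$ and all $e'_j$, hence $1$. It maps onto $\bar\fa$ with kernel
$$J'=(A[V]e_m)_\ev(e_mA[V])_\ev.$$
In view of (\ref{EStab}), both parts of Lemma~\ref{LGlue} apply.
\end{proof}

\section{Split quasi-hereditary versus conforming}

In this section the algebra $A$ is assumed to be a lattice.

\subsection{Standard modules and projectives}\label{SSStd}
As in \cite{Ro} and \cite[\S3.1]{KM1}, an ideal $J$ is an \emph{indecomposable split heredity ideal} if $A/J$ is a lattice, $J$ is a projective left $A$-module, $J^2=J$, and $\End_A(J)$ is Morita equivalent to $\kk$.

\begin{Definition}\label{DSplit}
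The algebra $A$ is \emph{split quasi-hereditary} if it is given ideals $A(\Om)$, for the upper sets $\Om\subseteq I$, such that:
\begin{enumerate}
\item $A(\varnothing)=0$, $A(I)=A$, and $\Om\mapsto A(\Om)$ takes unions to sums and intersections to intersections;
\item if $\Om'=\Om\sqcup\{i\}$, then $A(\Om')/A(\Om)$ is an indecomposable split heredity ideal of $A/A(\Om)$.
\end{enumerate}
\end{Definition}

The condition on unions and intersections is not spelled out in \cite{KM1}. For totally ordered $I$ it only says that the ideals form a chain, so it excludes no algebra. It is necessary if the ideals are to come from a heredity data. Definition~\ref{DSplit} is Morita invariant. Based quasi-hereditary algebras satisfy it by \cite[Lemma 3.3]{KM1}, whose proof does not use the Noetherian hypothesis.

Let $J$ be an indecomposable split heredity ideal. Then $\add J$ is equivalent to the category of $\kk$-lattices. So there is a module $U$ with $\add U=\add J$ and $\End_A(U)=\kk$, unique up to tensoring with an invertible lattice. Evaluation $U\otimes\Hom_A(U,J)\to J$ is bijective, and $JU=U$. In particular, if $Ae\cong U$ for an idempotent $e$, then $e\in J$, $eAe\cong\kk$, and multiplication $Ae\otimes eA\to J$ is bijective.

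For the rest of the section $A$ is split quasi-hereditary. For each $i$ we fix such a module $\De(i)$ for the ideal $A^{\geq i}/A^{>i}$ of $A/A^{>i}$, and call it \emph{standard}. Put $\De^\op(i)=\Hom_A(\De(i),A^{\geq i}/A^{>i})$. By Definition~\ref{DSplit}(1), whenever $\Om'=\Om\sqcup\{i\}$ we have bimodule isomorphisms
\begin{equation}\label{ELayer}
A(\Om')/A(\Om)\cong A^{\geq i}/A^{>i}\cong\De(i)\otimes\De^\op(i).
\end{equation}
For $m$ maximal and $J=A(\{m\})$, the algebra $\bar A$ is therefore split quasi-hereditary, with ideals $A(\Om\cup\{m\})/J$ and standard modules $\De(i)$, $i\in\bar I$.

A finitely generated projective module $P$ has \emph{type $i$} if $P/A^{>i}P\cong\De(i)$. Then $P=A^{\geq i}P$. A \emph{frame} is a family of orthogonal idempotents $e_i$ $(i\in I)$ such that $Ae_i$ has type $i$. By the remarks above, each $A(\Om)$ is then generated by $\{e_i\mid i\in\Om\}$. So a heredity data whose initial elements form a frame has the given ideals and standard modules. A frame satisfies condition (1) of Lemma~\ref{LGlue}. It also satisfies the vanishing in condition (2), since $A^{\geq j}\cap J=0$ for $j\not\leq m$.

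The next lemma is the familiar universal extension argument, cf.\ \cite[\S4.1]{Ro}. We give the proof because $\kk$ need not be Noetherian.

\begin{Lemma}\label{LLift}
Let $m$ be maximal and $J=A(\{m\})$. Every finitely generated projective $\bar A$-module $\bar P$ is isomorphic to $P/JP$ for a finitely generated projective $A$-module $P$. If $\bar P$ has type $i$, then $P$ can be chosen of type $i$.
\end{Lemma}

\begin{proof}
Write $U=\De(m)$. Use the projective resolution $0\to J\to A\to\bar A\to0$ and pass to summands. We see that $\bar P$ is a finitely presented $A$-module of projective dimension at most $1$, that $\Ext^1_A(\bar P,U)$ is finitely generated over $\kk$, and that $\Ext^1_A(\bar P,\bar A)=0$. Homogeneous generators of $\Ext_A^1(\bar P,U)$ define an extension
$$0\to U\otimes F\to P\to\bar P\to0$$
with $F$ a free lattice and $\Ext_A^1(P,U)=0$. Hence $\Ext^1_A(P,J)=0$. Also $\Ext^1_A(P,\bar A)=0$, so $\Ext^1_A(P,A)=0$. Now $P$ has a resolution of length one by finitely generated projectives, and this resolution must split. So $P$ is projective, and $JP=U\otimes F$.

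Suppose that $\bar P$ has type $i$. If $i<m$, then $J\subseteq A^{>i}$, so $P$ has type $i$. Otherwise $A^{\geq i}\cap J=0$, so $P=A^{\geq i}P\oplus JP$, and we replace $P$ by $A^{\geq i}P$.
\end{proof}

\subsection{Euler classes}
Call an $A$-module $M$ \emph{perfect} if it has a finite resolution $P_\bullet$ by finitely generated projectives. For such $M$ and an $A$-lattice $N$, put
$$\chi_A(M,N)=\sum_n(-1)^n[\Hom_A(P_n,N)]\in K.$$
By the lemma of Schanuel this does not depend on the resolution. If two terms of a short exact sequence are perfect then so is the third, and $\chi_A(-,N)$ is additive on such sequences.

In Lemma~\ref{LLift}, the sequence $0\to JP\to P\to\bar P\to0$ is a projective resolution, and $\Hom_A(JP,N)=0$ if $JN=0$. Hence a perfect $\bar A$-module $M$ is perfect over $A$, and $\chi_A(M,N)=\chi_{\bar A}(M,N)$ for every $\bar A$-lattice $N$. By induction the standard modules are perfect, and we can define the \emph{Euler classes}
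$$\chi_{ij}=\chi_A(\De(i),\De(j))\in K\qquad(i,j\in I).$$
They are unchanged by Morita equivalence and by passage to $\bar A$, and $\chi_{ii}=1$.

\begin{Lemma}\label{LEuler}
For every idempotent $e\in A$ and every $i\in I$,
$$[e\De(i)]=\sum_{k\in I}[(\De^\op(k)e)^*]\,\chi_{ki}.$$
\end{Lemma}

\begin{proof}
The left side is $\chi_A(Ae,\De(i))$. By (\ref{ELayer}), $Ae$ has a filtration with sections $\De(k)\otimes\De^\op(k)e$, $k\in I$.
\end{proof}

\subsection{Morita equivalence}
If $\kk$ is local with maximal ideal $\mathfrak m$, a based quasi-hereditary algebra $\fa$ is called \emph{basic} if the simple modules of $\fa/\mathfrak m\fa$ are one-dimensional. The simple module with label $i$ is the quotient of the standard module by the radical of its pairing with the right standard module, see \cite[\S2.3]{KM1}.

\begin{Theorem}\label{TMain}
Let $\kk$ be any non-zero commutative ring, and let $A$ be a split quasi-hereditary graded $\kk$-superalgebra with standard modules $\De(i)$, $i\in I$. The following are equivalent:
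\begin{enumerate}
\item[\rm(i)] $\chi_{ij}\in R$ for all $i,j\in I$;
\item[\rm(ii)] there is a Morita equivalence from $A$ to a based quasi-hereditary algebra $A'$ with poset $I$, which takes $A(\Om)$ to $A'(\Om)$ and $\De(i)$ to $\De_{A'}(i)$ for all upper sets $\Om$ and all $i$;
\item[\rm(iii)] there is an equivalence as in {\rm(ii)} for which the heredity data of $A'$ is $\fa$-conforming and the initial elements sum to $1$.
\end{enumerate}
These conditions hold if $A$ is based quasi-hereditary, with its usual standard modules. They hold for every $A$ if finitely generated projective $\kk$-modules are stably free. If $\kk$ is local, then $\fa$ in {\rm(iii)} can be chosen basic.
\end{Theorem}

\begin{proof}
Clearly (iii) implies (ii). To deduce (i) from (ii) we may assume that $A=A'$. Take $e=e_j$ in Lemma~\ref{LEuler}. The left sides lie in $R$, and the matrix $\big([(\De^\op(k)e_j)^*]\big)_{j,k}$ is unitriangular over $R$. Inverting it gives (i).

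We prove that (i) implies (iii) by induction on $|I|$, the case $I=\varnothing$ being trivial. Let $m$ be maximal and $J=A(\{m\})$. Condition (i) holds for $\bar A$. So $\bar A$ has a projective generator $\bar P=\bigoplus_{i\in\bar I}\bar P(i)$, with $\bar P(i)$ of type $i$, such that the projections are the initial elements of an $\bar\fa$-conforming data on $\End_{\bar A}(\bar P)^\op$. Lift $\bar P(i)$ to $P(i)$ of type $i$ by Lemma~\ref{LLift}, and put
$$P=\De(m)\oplus\bigoplus_{i\in\bar I}P(i).$$
Then $P/JP\cong\bar P$. The trace ideal of $P$ contains $J$ and maps onto $\bar A$, so $P$ is a generator. Replace $A$ by $\End_A(P)^\op$. Now $A$ has a frame with $\sum_ie_i=1$, and the $\bar e_i$ $(i\in\bar I)$ are the initial elements of an $\bar\fa$-conforming data on $\bar A$. All of conditions (1)--(3) of Lemma~\ref{LGlue} hold, except possibly the freeness of $e_jAe_m$ and $e_mAe_j$ for $j<m$.

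Let $j<m$. For $k\neq m$ the lattice $\De^\op(k)e_j$ is free. So (i) and Lemma~\ref{LEuler} give
$$[e_jAe_m]-[(e_mAe_j)^*]\in R.$$
Choose a lattice $V_j$ such that $e_jAe_m\oplus V_j$ is free. Then $[(e_mAe_j)^*\oplus V_j]\in R$. After adding a free lattice to $V_j$, both modules in (\ref{EStab}) are free. Stabilize by $\bigoplus_jV_j$. Lemma~\ref{LGlue} now gives a heredity data, and by Proposition~\ref{PConf} a second stabilization has a conforming one. Both stabilizations are Morita equivalences. They take frames to frames, because $e_j$ is altered only for $j<m$, and only by an element of the ideal generated by $e_m$. This proves (iii).

If $A$ is based quasi-hereditary then (ii) holds. If finitely generated projective $\kk$-modules are stably free then $K=R$, so (i) holds.

Finally let $\kk$ be local. In the induction we may take $\bar\fa$ basic. Write $A,\fa$ for the pair just constructed. Suppose that there are $x\in X(m)_\ev\setminus\{e_m\}$ and $y\in Y(m)_\ev$ with $yx=\la e_m$ for a unit $\la$. Then $x=e_jx$ and $y=ye_j$ for some $j<m$, and $g=\la^{-1}xy$ is an idempotent in $e_j\fa e_j\cap J$. Since $g\in Ae_mA$, the algebra $(1-g)A(1-g)$ is Morita equivalent to $A$. It has the frame obtained by replacing $e_j$ with $e_j-g$. All lattices are free, so both parts of Lemma~\ref{LGlue} apply to this algebra and its subalgebra $(1-g)\fa(1-g)$. We get a pair as in (iii), of smaller rank and with the same $\bar\fa$.

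After finitely many steps no such $x,y$ exist. The pairing on the standard $\fa$-modules with label $m$ then has rank one modulo $\mathfrak m$, so the corresponding simple module is one-dimensional. The other simple modules of $\fa$ are those of $\bar\fa$. Hence $\fa$ is basic.
\end{proof}

By \cite[Theorem 1]{KM2}, if $\kk$ is a domain of characteristic zero and $A'$ has an $\fa$-conforming heredity data, then $T^{A'}_\fa(n,d)$ is based quasi-hereditary for $d\leq n$. This yields:

\begin{Corollary}\label{CSchur}
Let $\kk$ be a domain of characteristic zero. Assume that $A$ is based quasi-hereditary, or that $A$ is split quasi-hereditary and $\kk$ is local or principal. Then there are an algebra $A'$ Morita equivalent to $A$ and a unital subalgebra $\fa\subseteq A'_\ev$ such that $T^{A'}_\fa(n,d)$ is based quasi-hereditary for all $d\leq n$.
\end{Corollary}

We can also decide when a heredity data always exists on $A$ itself. For ungraded algebras over Noetherian rings, the `if' part below follows from \cite[Proposition 3.5]{KM1} and \cite[Theorem 3.4.1]{Cr}.

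\begin{Corollary}\label{CLocal}
Every split quasi-hereditary graded $\kk$-superalgebra has a heredity data with its given ideals if and only if $\kk$ is local.
\end{Corollary}

\begin{proof}
Let $\kk$ be local. The module $\De(i)$ is projective over $A/A^{>i}$ with local endomorphism ring, so it has a unique maximal submodule. Let $L(i)$ be the quotient. By (\ref{ELayer}) every simple module is a shift of some $L(j)$, and $A(\Om)L(j)\neq0$ exactly when $j\in\Om$.

Projectives of type $i$ exist by Theorem~\ref{TMain}; let $P(i)$ be one of least rank. We claim that $P(i)$ has a unique maximal submodule, and we may assume this for all $j>i$. If the claim fails for $i$, then $P(i)$ maps onto a shift of $L(j)$ for some $j>i$, hence onto a shift of $P(j)$. This surjection splits, and its kernel has type $i$ because $A^{>i}P(j)=P(j)$. That contradicts minimality.

Shift $P(i)$, $\De(i)$ and $L(i)$ so that $L(i)$ is non-zero in degree zero. The $L(i)$ are pairwise non-isomorphic, so $A$ maps onto $\bigoplus_iL(i)$. By the claim this lifts to a surjection onto $\bigoplus_iP(i)$, whose splitting gives a frame in $A$. All lattices are free, so Lemma~\ref{LGlue} and induction on $|I|$ show that every frame is the set of initial elements of a heredity data.

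If $\kk$ is not local, choose non-units $a_1,a_2$ with $a_1+a_2=1$. Let $A^+$ be the path algebra with vertices $1<2<3$ and arrows $x_i=e_ix_ie_3$, $y_i=e_3y_ie_i$, modulo the relations $y_ix_i=a_ie_3$ $(i=1,2)$. It has a heredity data with
$$X(3)=\{e_3,x_1,x_2\},\quad Y(3)=\{e_3,y_1,y_2\},\quad X(i)=Y(i)=\{e_i\}\ \ (i=1,2).$$
As $e_3=y_1x_1+y_2x_2$, the algebra $A=(e_1+e_2)A^+(e_1+e_2)$ is Morita equivalent to $A^+$. Its standard module $\De(3)$ has basis $x_1,x_2$. Suppose that $A$ has a heredity data with the same ideals and with initial elements $e_i'$. Counting ranks gives $e_i'\De(3)=0$ for some $i\in\{1,2\}$. But modulo a maximal ideal containing $a_i$, the vector $x_i$ spans a copy of $L(i)$ in $\De(3)$, and $e_i'L(i)\neq0$. This is a contradiction.
\end{proof}

\section{Further properties}

In \S\S\ref{SSInv} and \ref{SSTrunc}, $\kk$ is a Euclidean domain, possibly a field. We denote by $Q$ its field of fractions, and by $\nu$ a Euclidean norm with $\nu(a)\leq\nu(ab)$ for $ab\neq0$.

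\subsection{Involution}\label{SSInv}
From now on forms are symmetric. A form on a module over an algebra with an anti-involution $\tau$ is \emph{invariant} if $\langle bu,v\rangle=\langle u,\tau(b)v\rangle$. For a lattice $N$ with a non-degenerate $\kk$-valued form, $N^\#\supseteq N$ denotes the dual lattice in $Q\otimes N$. The form is \emph{unimodular} if $N^\#=N$.

A cell ideal of $(C,\tau)$ is \emph{symmetric} if $W=U$ with $wc=\tau(c)w$, the pairing is symmetric, and $\tau(u\otimes w)=w\otimes u$. If $V$ has a unimodular form, we identify $V^*$ with $V$. Then $\tau$ extends to $C[V]$ so that $(U\oplus V)\otimes(U\oplus V)$ is a symmetric cell ideal.

A \emph{cellular algebra} \cite{GL} has an anti-involution $\tau$ and a basis $c^i_{s,t}$, where $i\in I$ and $s,t$ run over a finite non-empty set $\mathcal T(i)$, such that $\tau(c^i_{s,t})=c^i_{t,s}$ and
$$bc^i_{s,t}\equiv\sum_{s'}l^s_{s'}(b)c^i_{s',t}$$
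modulo basis elements with labels $>i$, with coefficients independent of $t$. As in \cite{HM}, the elements of $\mathcal T(i)$ carry degrees, and the degree of $c^i_{s,t}$ is the sum of those of $s$ and $t$. For a cellular algebra $B$, let $B(\Om)$ be the span of the basis elements with labels in $\Om$.

We need the following facts from \cite[\S\S2--3]{GL}. The cell module $\Gamma(i)$ has a basis $\{u_s\mid s\in\mathcal T(i)\}$ and an invariant form $\phi_i$ with $c^i_{s,t}v=\phi_i(u_t,v)u_s$. It is annihilated by $c^j_{s,t}$ unless $j\leq i$. For a prime $p\in\kk$, let $L_p(i)$ be the quotient of $\Gamma(i)/p\Gamma(i)$ by the radical of $\phi_i$. The non-zero $L_p(i)$ are absolutely simple and pairwise non-isomorphic, and they exhaust the ungraded simple $B/pB$-modules. As they are graded, the graded simple modules are their shifts. We give these shifts the \emph{label} $(i,p)$, primes being taken up to units. The composition factors of $\Gamma(i)/p\Gamma(i)$ have labels $(j,p)$ with $j\leq i$, and $(i,p)$ occurs at most once.

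A \emph{linking module} is a finitely generated $\kk$-torsion $B$-module with a non-degenerate invariant form valued in $Q/\kk$. A \emph{Lagrangian} is a submodule equal to its orthogonal. The proof below adapts the classical induction used to compute the Witt group of $\mathbb Q$, see \cite[Chapter IV]{MH}.

\begin{Lemma}\label{LWitt}
Let $B$ be cellular and $G$ a linking module. There is a $B$-lattice $N$ with a non-degenerate invariant form such that $G\perp N^\#/N$ has a Lagrangian. If $B$ is even and $G$ is odd, then $N$ can be chosen odd.
\end{Lemma}

\begin{proof}
Put $(j,p')\prec(i,p)$ if $j<i$, or if $j=i$ and $\nu(p')<\nu(p)$. This order is well-founded. We may therefore use induction on the multiset of labels of composition factors of $G$, where a multiset decreases when an element is replaced by finitely many smaller ones, possibly none. The case $G=0$ is trivial. Let $L\subseteq G$ be simple. If $L\subseteq L^\perp$, apply the inductive hypothesis to $L^\perp/L$ and pull back the Lagrangian.

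Otherwise the form on $L$ is non-degenerate. By Schur's lemma and homogeneity, $L\cong\pi^\eps L_p(i)$ with the form $\la p^{-1}\phi_i$, where $p\nmid\la$. We may assume that $\nu(\la)<\nu(p)$. Let $M$ be the quotient of $\pi^\eps\Gamma(i)$ by the radical of $\phi_i$, and let $M^\vee$ be its dual lattice for $\phi_i$. Give $N_1=pM$ the form $-\la p^{-1}\phi_i$. Then
$$N_1=pM\subseteq M\subseteq\la^{-1}M\subseteq\la^{-1}M^\vee=N_1^\#.$$
The module $M^\vee/M$ is annihilated by $c^j_{s,t}$ unless $j<i$. Prime divisors of $\la$ have norm less than $\nu(p)$. Thus $(i,p)$ occurs exactly once in $N_1^\#/N_1$, and all other labels there are smaller.

Let $G_0$ be the image of the diagonal map
$$M\to L\oplus M/pM\subseteq G\perp N_1^\#/N_1.$$
It is isotropic. The module $L$ is a composition factor both of $G_0$ and of its dual $(G\perp N_1^\#/N_1)/G_0^\perp$. So the inductive hypothesis applies to $G_0^\perp/G_0$ and gives a lattice $N_2$. Take $N=N_1\perp N_2$ and pull back the Lagrangian. If $B$ is even then $M$ has the parity of $L$, which proves the last claim.
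\end{proof}

\begin{Lemma}\label{LSym}
In the setting of \S\ref{SSDil}, assume that $C$ is a lattice, $J$ is symmetric, $B$ is cellular, and $\si$ commutes with $\tau$. Let $\Om$ be an upper set with $\om(B,B(\Om))=0$. Then there are a lattice $V$ with a unimodular form and a multiplicative linear map $\rho:B\to C[V]$ such that:
\begin{enumerate}
\item[\rm(i)] $\rho$ commutes with $\tau$, and its upper left entry is $\si$;
\item[\rm(ii)] $\rho(b)$ is diagonal whenever $\om(B,b)=\om(b,B)=0$;
\item[\rm(iii)] $\rho(b)=\si(b)$ for $b\in B(\Om)$.
\end{enumerate}
If $B$ is even and $U$ is odd, then $V$ can be chosen odd.
\end{Lemma}

\begin{proof}
Let $V^\circ\subseteq\mathcal V$ be spanned by the vectors $v_{b,\xi}=(\id\otimes\xi)\gamma(b)$, for $b\in B$ and $\xi\in U^*$. It is admissible by (\ref{EGamma}). Define a form on $V^\circ$ by
$$\langle v_{b,\xi},v_{c,\eta}\rangle=(\xi\otimes\eta)\om(\tau b,c)=\xi\big(v_{c,\eta}(\tau b)\big).$$
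The middle expression is symmetric, because $\tau\om(\tau b,c)=\om(\tau c,b)$. The last expression then shows that the form is well defined and non-degenerate.

Extend scalars to $Q$ and take $\rho$ from Lemma~\ref{LDil}. The definition of the form says that $\tau\gamma(b)=\beta(\tau b)$. So the multiplicative maps $\rho$ and $\tau\rho\tau$ have the same entries $\si,\beta,\gamma$. These determine $\de$ by (\ref{EGamma}), and (i) follows. If $\om(B,b)=\om(b,B)=0$, then $\gamma(b)=0$ and $\beta(b)V^\circ=0$, giving (ii). This applies to $b\in B(\Om)$. For such $b$ also $\gamma(bc)=0$ for all $c$, so $\de(b)=0$ by (\ref{EGamma}), giving (iii).

It remains to find a unimodular lattice. Write $V^\#$ for the dual lattice of $V^\circ$. Since $\de(b)$ is adjoint to $\de(\tau b)$, it preserves $V^\#$. Since $\xi(\beta(b)v)=\langle v_{\tau b,\xi},v\rangle$, we have $\beta(b)V^\#\subseteq U$. Hence $\de(bc)-\de(b)\de(c)=\gamma(b)\beta(c)$ maps $V^\#$ into $V^\circ$. So $G=V^\#/V^\circ$ is a linking module over the cellular algebra $B/B(\Om)\times\kk$, with the first factor acting by $\de$ and the second through $1-\de(1)$.

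Take $N$ from Lemma~\ref{LWitt}, and let $V\subseteq V^\#\perp N^\#$ be the preimage of a Lagrangian. Then $V$ is unimodular and contains $V^\circ$. Replace $\rho$ by its direct sum with the action of $B$ on $Q\otimes N$ through the first factor. Properties (i)--(iii) persist. The new lower right entries preserve $V$, and we have $\gamma(b)\in V\otimes U$ and $\beta(b)V\subseteq U$. So $\rho$ takes values in $C[V]$. If $B$ is even and $U$ is odd, then $V^\circ$ and $N$ are odd.
\end{proof}

\begin{Corollary}\label{CSym}
If $A$ in Proposition~\ref{PConf} has a standard anti-involution $\tau$, then the $V_j$ can be chosen with unimodular forms so that the extension of $\tau$ to $A[V]$ is standard for the conforming data.
\end{Corollary}

\begin{proof}
In the proof of Proposition~\ref{PConf}, use Lemma~\ref{LSym} in place of Lemma~\ref{LDil}; this is permitted by (\ref{EVan}). The matrices $\rho(\bar e_j)$ are diagonal. Their lower right entries are orthogonal self-adjoint idempotents, which vanish for $j\in\Om$. Let $V_j$ be their images. Since $\rho(b)=\rho(1)\rho(b)\rho(1)$, we may discard the orthogonal complement of $\bigoplus_jV_j$. The resulting subalgebra $\fa$ is $\tau$-stable, so we can take $Y=\tau(X)$ in Lemma~\ref{LGlue}.
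\end{proof}

\subsection{Idempotent truncation}\label{SSTrunc}
For a based quasi-hereditary algebra $A$, put $f=\sum_ie_i$ and $e=1-f$. Both idempotents are adapted in the sense of \cite[\S4.1]{KM1}. The algebra $fAf$ is Morita equivalent to $A$ and has the heredity data $I,\,X\cap fA,\,Y\cap Af$.

\begin{Theorem}\label{TCell}
Let $H$ be a cellular graded superalgebra over a Euclidean domain, with poset $I$ and cellular basis $\{c^i_{s,t}\}$. There is a based quasi-hereditary algebra $A$, with the same poset and with a standard anti-involution $\tau$, such that:
\begin{enumerate}
\item[\rm(i)] $eAe=H$ as algebras with anti-involution, and for every $i$ we have $X(i)\cap eA=\{x_s\mid s\in\mathcal T(i)\}$ with $x_s\tau(x_t)=c^i_{s,t}$;
\item[\rm(ii)] the heredity data of $fAf$ is conforming.
\end{enumerate}
If the values of each $\phi_i$ generate the unit ideal, then $H$ is Morita equivalent to $fAf$. This is so when $H$ is based quasi-hereditary with a standard anti-involution.
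\end{Theorem}

\begin{proof}
We use induction on $|I|$, starting with $I=\varnothing$. Let $m$ be maximal, $U=\Gamma(m)$ and $\Om=\{i\mid i\not\leq m\}$. Then $J=H(\{m\})=U\otimes U$ is a symmetric cell ideal, with $c^m_{s,t}=u_s\otimes u_t$. Let $\bar A,\bar e,\bar f,\bar x_s$ be given by the inductive hypothesis for $\bar H=H/J$.

Define $\si:\bar H\to H$ by $\si(\bar c^i_{s,t})=c^i_{s,t}$. As $H(\Om)\cap J=0$, Lemma~\ref{LSym} applies and gives
$$H[V]=\rho(\bar H)\oplus(M\otimes M),\qquad M=U\perp V.$$
Here $\rho(\bar H(\Om))=H(\Om)$ annihilates $M$. Let $z=1-\rho(1)$, $M_0=zM$ and $M_1=\rho(1)M$. Then $M=M_1\perp M_0$ and $z\in M_0\otimes M_0$.

Put $D=\bar A/\bar A(\Om)$, so that $M_1$ is a module over $\bar eD\bar e=\bar H/\bar H(\Om)$. Let $\hat M_1$ be the quotient of $D\bar e\otimes_{\bar eD\bar e}M_1$ by its $\kk$-torsion. It carries the invariant form
$$\langle a\otimes u,b\otimes v\rangle=\langle u,\tau(a)bv\rangle,$$
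and $\bar e\hat M_1=M_1$. Let $\hat M=\hat M_1\perp M_0$, with $\bar A$ acting as zero on $M_0$. Thus $\hat M=M\perp M'$, where $M'=\bar f\hat M_1$. Form the algebra
$$\hat E=\bar A\oplus(\hat M\otimes\hat M),$$
an inflation in the style of \cite{KX}, in which $\bar A$ keeps its multiplication and
\begin{gather*}
a(u\otimes v)=au\otimes v,\qquad(u\otimes v)a=u\otimes\tau(a)v,\\
(u\otimes v)(u'\otimes v')=\langle v,u'\rangle\, u\otimes v'.
\end{gather*}
Its identity is $1_{\bar A}+z$, and $\tau$ extends to it by the flip. The truncation of $\hat E$ by $\bar e+z$ is $\bar H\oplus(M\otimes M)$, which we identify with $H[V]$ via $\rho$. Let $e=1_H\in H[V]$, so that $e=\bar e+z-\id_V$, and set
$$E=(e+\bar f)\hat E(e+\bar f).$$
Then $eEe=H$. Moreover $E$ has the symmetric cell ideal $(U\perp M')^{\otimes2}$, with quotient $\bar A$. For $i\in\bar I$ and $s\in\mathcal T(i)$, the element $x_s=e\bar x_s\in E$ lifts $\bar x_s$, and
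$$x_s\tau(x_t)=1_H\,\rho(\bar c^i_{s,t})\,1_H=\si(\bar c^i_{s,t})=c^i_{s,t}.$$

Let $A_1=E[\kk]$, where $\kk$ has its usual form. Put $e_m=\id_\kk$, and for $i\in\bar I$ let $e_i$ be the initial element of $\bar A\subseteq\hat E$. Then $e_*=e$ and $A_1e_m=U\oplus M'\oplus\kk$. For $j\in\Om$ we have $e_jM'=0$. So Lemma~\ref{LGlue} applies. Use the lifts $x_s$ above, take $x_s=u_s\in U=eA_1e_m$ for $s\in\mathcal T(m)$, and take $Y=\tau(X)$. The resulting data satisfies (i).

Next apply Corollary~\ref{CSym} to $fA_1f$, whose quotient $\bar f\bar A\bar f$ has a conforming data. It gives a lattice $V'=\bigoplus_{j<m}V'_j$. Set $A=A_1[V']$. Then $eAe=H$ and $(1-e)A(1-e)=(fA_1f)[V']$. By Lemma~\ref{LGlue}, the conforming data of the latter algebra, together with the elements $x_s$ and $\tau(x_s)$, is a heredity data on $A$. It satisfies (i) and (ii).

Finally, (i) implies that $\tau(x_s)x_t\equiv\phi_i(u_s,u_t)e_i$ modulo $A^{>i}$. If the values of each $\phi_i$ generate $\kk$, downward induction gives $e_i\in AeA$ for all $i$. Hence $AeA=A$, and $H$ is Morita equivalent to $A$ and so to $fAf$.
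\end{proof}

\subsection{Examples}
We finish with two examples which mark the limits of Theorems~\ref{TMain} and~\ref{TCell}.

\begin{Example}\label{EBasic}
Let $\kk$ be a field. Consider the quiver with vertices $0<1<2$ and, for each $\eps\in\Z/2$, arrows
$$x_\eps=e_0x_\eps e_1,\quad y_\eps=e_1y_\eps e_0,\quad u_\eps=e_1u_\eps e_2,\quad w_\eps=e_2w_\eps e_1$$
of parity $\eps$. Let $A$ be its path algebra modulo all paths of length three and the relations
\begin{gather*}
x_\eps u_\eta=w_\eps y_\eta=w_\eps u_\eta=0\qquad(\eps,\eta\in\Z/2),\\
y_\ev x_\od=y_\od x_\ev=0,\qquad y_\ev x_\ev=y_\od x_\od=u_\ev w_\ev+u_\od w_\od.
\end{gather*}
This is a basic algebra of dimension $19$. It has the heredity data
$$X(0)=\{e_0\},\quad X(1)=\{e_1,x_\ev,x_\od\},\quad X(2)=\{e_2,u_\ev,u_\od\},\quad Y=\tau(X),$$
where $\tau$ exchanges $x_\eps$ with $y_\eps$ and $u_\eps$ with $w_\eps$.

We claim that \emph{no basic algebra Morita equivalent to $A$ has a conforming heredity data}. Such an algebra is $A$ with the degrees in $e_iAe_j$ shifted by $d_i-d_j$, for some $d_i\in\Z\times\Z/2$. Suppose that it has an $\fa$-conforming data. The three initial elements form a complete set of primitive orthogonal idempotents. After conjugation by a unit of degree zero they are $e_0,e_1,e_2$. The dimensions of the corners of $A$ and of $A/Ae_2A$ force the order $0<1<2$.

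Since $e_0Ae_2=e_2Ae_0=0$, the heredity basis elements in $e_0Ae_1$ belong to $X(1)$, and those in $e_1Ae_0$ belong to $Y(1)$. So $\fa$ contains the even parts of both spaces. For one value of $\eps$, both $x_\eps$ and $y_\eps$ are even in the new grading. Hence
$$u_\ev w_\ev+u_\od w_\od=y_\eps x_\eps\in\fa\cap Ae_2A=(Ae_2)_\ev\otimes(e_2A)_\ev.$$
This is impossible, because for one value of $\eta$ both $u_\eta$ and $w_\eta$ are odd.

By Theorem~\ref{TMain}, the Morita class of $A$ does contain a conforming algebra. So conformity is not Morita invariant, and $A'$ in that theorem cannot always be basic. It also follows that in \cite[Theorem 4.13(iii)]{KM1} the truncated algebra need not be basic if one drops the hypothesis that $A_\od$ lies in the Jacobson radical.
\end{Example}

\begin{Example}\label{EDed}
Let $\kk$ be a Dedekind domain with an ideal $L$ of order three in the class group, such as the ring of integers of $\mathbb Q(\sqrt{-23})$. Let $C=\kk\oplus(L\otimes L)$, with trivial grading, where $L\otimes L$ is a cell ideal with zero pairing.

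The algebra $C[\kk]$ is split quasi-hereditary, with poset $0<1$ and frame $e_0=1_C$, $e_1=\id_\kk$. Lemma~\ref{LEuler} with $e=e_0$ gives
$$\chi_{01}=[L]-[L^*].$$
This class has rank zero and non-trivial determinant $L^{\otimes2}$. So it is not in $R$, even after multiplication by the class of an invertible lattice. The conditions of Theorem~\ref{TMain} therefore fail for every choice of standard modules.

Now $U=L^{\oplus3}$ is free, as $L^{\otimes3}\cong\kk$. Hence $H=M_3(C)=M_3(\kk)\oplus(U\otimes U)$ is cellular with respect to transposition, with cell modules $\Gamma(0)=\kk^3$ and $\Gamma(1)=U$. Suppose that its cellular basis, with its labels, were the truncation of a heredity basis by an adapted idempotent $e$ fixed by a standard anti-involution. Then $e\De(k)$ and $\De^\op(k)e$ would be the left and right cell modules for $k=0,1$, up to shift, and zero for any other $k$. Lemma~\ref{LEuler}, applied to the matrix unit $E_{1,1}\in H$, would again give $\chi_{01}=[L]-[L^*]$ up to shift. This contradicts Theorem~\ref{TMain}. So Theorem~\ref{TCell} does not extend to Dedekind domains, even if the poset may be enlarged.
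\end{Example}

\end{document}
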